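\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tangle}[1]{[\![#1]\!]}

\title{One exact sequence proves the Reidemeister invariance\\ of open-closed tangle homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lauda and Pfeiffer that the tangle
complex of an Euler-graded or Euler-filtered open-closed TQFT satisfying
Bar-Natan's conditions is invariant under Reidemeister moves up to homotopy
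equivalence. The conditions enter only through the exact sequence
$0\to k\to C\to k\to 0$ formed by the unit and counit of the algebra of the
circle. Placed in the cube of smoothings against the direction of the edges,
this sequence is a second differential whose homology is a smaller model of
the complex. The first two moves can be read off from this model, and the
third requires the computation of one matrix entry. The equivalences respect
the actions at the boundary points for every such TQFT. We also give a short
proof of the unfiltered composition law for tangles.
\end{abstract}

\section{Introduction}

Khovanov~\cite{Kh1} obtains a chain complex from a link diagram by applying a
$2$-dimensional Topological Quantum Field Theory (TQFT) to its cube of
smoothings. The smoothings of a tangle contain arcs as well as circles, and
Lauda and Pfeiffer~\cite{LP} accommodate these by using an open-closed TQFT.
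Their main theorem \cite[Theorem~3.37]{LP} says that the resulting graded
[filtered] complex is invariant under Reidemeister moves up to homotopy
equivalence, provided that the TQFT satisfies Bar-Natan's conditions. This
article gives a simpler proof, using no result of~\cite{LP} and no earlier
invariance theorem. Experts will find the whole idea in the next two
paragraphs. The details begin in Section~\ref{sec_prelim}.

\subsection{Overview of the proof}

On one side of each Reidemeister move, the crossings surround a face. Exactly
one of their smoothings turns the boundary of this face into a circle $O$.
Write this smoothing as $P\sqcup O$. In the cube, the edges that arrive there
split $O$ off a copy of $P$, and those that leave merge $O$ with $P$. For the
second and third moves there are edges of both kinds, and we pick one of
each. The unit $\eta$ and the counit $\eps$ of the algebra $C$ of the circle
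run along these two edges backwards:
\begin{equation}
\label{eq_idea}
  \br{P}\;
  \underset{\eps}{\overset{\mathrm{split}}{\rightleftarrows}}\;
  \br{P}\otimes C\;
  \underset{\eta}{\overset{\mathrm{merge}}{\rightleftarrows}}\;
  \br{P}.
\end{equation}
Up to signs, the lower arrows define a map $h$ with $h^2=0$ and $hdh=h$. A
complex with such a map is homotopy equivalent to $\ker h/\im h$. Since the
lower row is exact, all three vertices in~\eqref{eq_idea} disappear.

For the second move, one vertex is left, and it is the other side of the
move. For the third move, five vertices are left, and they form a complex
that is symmetric under the move. For the first move, only one half
of~\eqref{eq_idea} is present, and a shifted copy of $\br{P}$ is left.

\subsection{Earlier proofs}

The proofs for links by Khovanov~\cite{Kh1} and Bar-Natan~\cite{BN1} remove
acyclic pieces one after another and compare what remains. In~\cite{BN2},
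Bar-Natan writes down chain maps and homotopies for the first two moves and
verifies them using the sphere, torus and four tubes relations. The third
move then requires a lemma on cones and a comparison of two chain maps.
Lauda and Pfeiffer refer to this argument, and spell it out for state sum
TQFTs in \cite[Section~4.3]{LP}.

The shortest earlier proof that we know is Bar-Natan's
algorithm~\cite{BN3}. It first replaces a circle by two empty diagrams
(delooping), and then cancels isomorphisms one at a time (Gaussian
elimination). For the third move, one runs it on both sides or returns to the
lemma on cones; see \cite[Section~4.2.4]{MN} and \cite[Section~3.1.3]{SV} for
accounts in related theories.

Our proof is closest to~\cite{BN1,BN3}, and its ingredients have precedents.
Cancelling the unit against a merge and the counit against a split goes back
to~\cite{Kh1,BN1}. For the second move, $h$ is the homotopy of~\cite{BN2}.
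Lemma~\ref{lem_h} is the familiar splitting homotopy argument of homological
perturbation theory~\cite{BL}. The symmetric complex~\eqref{eq_five} is the
Temperley--Lieb counterpart of the one by which Rouquier proves the braid
relation~\cite{Ro}. What we add is the use of the unsplit exact sequence as a
second differential, which saves the following work.
\begin{enumerate}
\item
  There is no delooping isomorphism to construct or to carry through the
  differentials. Dotted cobordisms, neck cutting and the torus relation do
  not occur.
\item
  A single cancellation serves for all three moves. There are no intermediate
  complexes, and no chain maps to be found for the individual moves.
\item
  The third move needs neither the lemma on cones nor the explicit
  equivalence for the second move. One matrix entry is computed, on one side
  only.
\end{enumerate}
The proof also gives equivalences of complexes of bimodules, which
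\cite[Theorem~4.7]{LP} states for state sum TQFTs only.

\subsection{Composition of tangles}

Lauda and Pfeiffer also show that, for state sum TQFTs, composing tangles
corresponds to a tensor product of bimodules, as in Khovanov's theory of even
tangles~\cite{Kh2}. In Section~\ref{sec_comp}, we prove this for the
underlying unfiltered complexes by observing that the gluing map is itself a
cobordism. That section is not needed for the main theorem.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Open-closed TQFTs}

Let $k$ be a field. An \emph{open-closed cobordism} is a compact oriented
surface with corners whose source and target are disjoint unions of arcs and
circles. The rest of its boundary is called \emph{coloured}. Cobordisms are
taken up to orientation-preserving diffeomorphisms fixing source and target.
An \emph{open-closed TQFT} $Z$ is a symmetric monoidal functor from the
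category of these cobordisms to $k$-vector spaces.

We recall the standard structure~\cite{LP1}. The circle yields a commutative
Frobenius algebra $(C,\mu,\eta,\Delta,\eps)$, where $\eta$ and $\eps$ are
given by discs and $\eta(1)=1$. The arc yields a symmetric Frobenius algebra
$A$ with multiplication $\mu_A$ and counit $\eps_A$. The annuli from the
circle to the arc and back yield a unital algebra homomorphism
$\imath\colon C\to A$ and a linear map $\imath^\ast\colon A\to C$ with
\begin{equation}
\label{eq_duality}
  \eps(c\,\imath^\ast(a))=\eps_A(\imath(c)\,a)\qquad(c\in C,\ a\in A).
\end{equation}

Filtrations $F^mV$ are decreasing and bounded, as in~\cite{LP}. Degrees add
in tensor products, $k$ is in degree $0$, and $V\{j\}$ is $V$ with its degrees
raised by $j$. A filtered map of degree $\ell$ sends $F^m$ into $F^{m+\ell}$.

\begin{defn}
The TQFT $Z$ is \emph{Euler-graded} [\emph{Euler-filtered}] if $A$ and $C$ are
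graded [filtered] and each $Z(S)$ has degree $2\chi(S)-c(S)$, where $c(S)$
counts the components of the coloured boundary that are intervals. It
\emph{satisfies Bar-Natan's conditions} if $\eps(1)=0$, $\eps\mu\Delta(1)=2$,
and
\begin{equation}
\label{eq_4tu}
  \eps(a)\eps(b)\,\Delta(1)+\eps(ab)\,1\otimes1
  =\eps(a)\,1\otimes b+\eps(b)\,a\otimes 1\qquad(a,b\in C).
\end{equation}
\end{defn}

In particular, $\eta$ and $\eps$ have degree $2$, cylinders have degree $0$,
and saddles, including $\mu$ and $\Delta$, have degree $-2$. If $C=0$, then
$A=0$ and $Z$ vanishes on all non-empty $1$-manifolds, so that there is
nothing to prove. We assume $C\neq0$, and hence $\eps\neq0$.

\begin{lem}
\label{lem_exact}
If $Z$ satisfies Bar-Natan's conditions, then the sequence
\begin{equation}
\label{eq_exact}
  0\longrightarrow k\overset{\eta}{\longrightarrow}C
  \overset{\eps}{\longrightarrow}k\longrightarrow0
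\end{equation}
is exact. If $Z$ is also Euler-graded [Euler-filtered], then
$\ker\eps\cong k\{2\}$ and $C/\im\eta\cong k\{-2\}$ as graded [filtered]
spaces.
\end{lem}

\begin{proof}
Choose $x$ with $\eps(x)=1$. For $a\in\ker\eps$ and $b=x$,
equation~\eqref{eq_4tu} reads $\eps(ax)\,1\otimes1=a\otimes1$, so that
$a\in k1$. Together with $\eps(1)=0$, this proves exactness.

In the graded case, the second claim follows from the degrees of $\eta$ and
$\eps$. In the filtered case, let $\deg a$ be the largest $m$ with
$a\in F^mC$. The degrees of $\eta$ and $\eps$ give $\deg1\geq2$ and
$F^{-1}C\subseteq k1$. Thus $\deg x\leq-2$, and the basis $\{1,x\}$ is adapted
to the filtration. Since $1\cdot x=x$ and $\mu$ has degree $-2$, we have
$\deg1=2$. If $\deg x<-2$, then
$\Delta(1)\in F^0(C\otimes C)=k\,(1\otimes1)$, contradicting
$(\eps\otimes\id)\Delta(1)=1$. Hence $\deg x=-2$.
\end{proof}

\subsection{Complexes}

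\begin{lem}
\label{lem_h}
Let $(X,d)$ be a complex, and let $h\colon X^r\to X^{r-1}$ be linear maps with
$h^2=0$ and $hdh=h$. Then $X$ is homotopy equivalent to $H=\ker h/\im h$ with
the differential $[y]\mapsto[dy-dhdy]$. The equivalence and its homotopies
preserve any grading or filtration preserved by $d$ and $h$, and commute with
any operator that commutes with $d$ and $h$.
\end{lem}

\begin{proof}
The chain map $\pi=\id-dh-hd$ is homotopic to the identity and satisfies
$h\pi=\pi h=0$. We can therefore define $f\colon X\to H$ by $f(x)=[\pi x]$ and
$g\colon H\to X$ by $g[y]=\pi y$. For $y\in\ker h$ we have $\pi y=y-hdy$, and
so $gf=\pi$ and $fg=\id$. Thus $g$ identifies $H$ with the subcomplex
$\im\pi$, onto which $\pi$ is a deformation retraction. The differential of
this subcomplex becomes $[y]\mapsto[d\pi y]=[dy-dhdy]$. The last assertion
holds because all these maps are given by formulas in $d$ and $h$, with $H$
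carrying the subquotient grading or filtration.
\end{proof}

\section{Tangle homology}

\subsection{Constructing the tangle chain complex}
\label{sec_construct}

We recall the construction of~\cite{LP}. Let $T$ be a plane diagram of an
oriented tangle with $n_+$ positive and $n_-$ negative crossings, numbered
$1,\ldots,n$. Fix a checkerboard colouring $\kappa$ by choosing the colour of
the leftmost region. Each $\alpha\in\{0,1\}^n$ determines a smoothing
$D_\alpha$, which is oriented as the boundary of its shaded regions. The
smoothing that follows the orientation of the tangle is the $0$-smoothing at a
positive crossing and the $1$-smoothing at a negative one.

The complex $\br{T}$ has the summand $Z(D_\alpha)\{2|\alpha|\}$ in
cohomological degree $|\alpha|=\sum_j\alpha_j$. Its differential is the sum
over the edges of the cube, where the edge that changes $\alpha_j$ from $0$ to
$1$ carries $Z$ of the saddle at the $j$-th crossing, with the sign
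$(-1)^{\alpha_1+\cdots+\alpha_{j-1}}$. The \emph{tangle complex} is
\begin{equation}
\label{eq_complex}
  \tangle{T}_{\kappa,Z}=\br{T}\{2n_+-4n_-\}[-n_-],
\end{equation}
where $[\ell]$ raises cohomological degrees by $\ell$.

Two cobordisms that are cylinders outside disjoint regions commute, since
their two composites are diffeomorphic. This gives $d^2=0$. Next, $A$ acts at
each boundary point of $T$ by multiplication on the arc ending there, from the
left at a tail and from the right at a head. This action is a cobordism
supported near the boundary point, and so it commutes with every cobordism
supported elsewhere. For a tangle with $2r$ boundary points, we thus have a
complex of $(A^{\otimes r},A^{\otimes r})$-bimodules.

Up to isomorphism, the complex does not depend on the order of the components
of $D_\alpha$, because $Z$ is symmetric monoidal. Nor does it depend on the
order of the crossings: to exchange $j$ and $j+1$, multiply the summand at
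$\alpha$ by $(-1)^{\alpha_j\alpha_{j+1}}$.

\subsection{Main result}

\begin{thm}[{\cite[Theorem~3.37]{LP}}]
\label{thm_main}
Let $Z$ be an Euler-graded [Euler-filtered] open-closed TQFT that satisfies
Bar-Natan's conditions. If the oriented tangle diagrams $T$ and $T'$ differ by
a plane isotopy or a Reidemeister move, then for either colouring $\kappa$,
the complexes $\tangle{T}_{\kappa,Z}$ and $\tangle{T'}_{\kappa,Z}$ are
homotopy equivalent as graded [filtered] complexes. The equivalences and
homotopies commute with the actions of $A$.
\end{thm}

A plane isotopy induces diffeomorphisms of all smoothings and saddles, and
hence an isomorphism of complexes. The Reidemeister moves are treated in the
next two subsections.

\subsection{Cancelling a circle}

Let $B$ be the disc in which the move takes place, and number the crossings in
$B$ first. For a crossingless diagram $M\subseteq B$ with endpoints
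$T\cap\partial B$, we write $\br{M}$ for the complex of the diagram that
agrees with $M$ inside $B$ and with $T$ outside. A cobordism $M\to N$ that is a
cylinder near the endpoints, extended by cylinders outside $B$, gives a map
$\br{M}\to\br{N}$. By disjointness of supports, this map commutes with the
\emph{outer differential} of $\br{M}$ and $\br{N}$ and with the actions of $A$.

The smoothings $M_\alpha$ of the crossings in $B$ form a cube, and thereby a
complex $(X,d)$ with summands $X_\alpha=\br{M_\alpha}\{2|\alpha|\}$. Its total
complex, in which the outer differential has the sign $(-1)^{|\alpha|}$, is
$\br{T}$. Chain maps and homotopies that commute with the outer differential
pass to total complexes. It therefore suffices to work with $X$.

Suppose that $M$ and $N$ contain no circles. There is only one cobordism
$M\to N$ all of whose components are discs, because the boundary circles of
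these discs are prescribed. Consequently, isotopic diagrams without circles
are canonically identified, and a saddle between two diagrams without circles
depends only on their isotopy classes. We denote every such saddle by $s$.

Now suppose that $M_v=P\sqcup O$, where $P$ consists of arcs and $O$ is a
circle, so that $X_v=(\br{P}\otimes C)\{2|v|\}$. Choose an edge $u\to v$ that
splits $O$ off an arc, or an edge $v\to w$ that merges $O$ with an arc, or one
of each. Then $M_u$ and $M_w$ are copies of $P$. Capping off $O$ turns either
saddle into a cylinder, and so
\begin{equation}
\label{eq_cyl}
  (\id\otimes\eps)\circ\mathrm{split}=\id,\qquad
  \mathrm{merge}\circ(\id\otimes\eta)=\id.
\end{equation}
Define $h$ by reversing the chosen edges,
\begin{equation}
  h=\pm\,\id\otimes\eps\colon X_v\to X_u,\qquad
  h=\pm\,\id\otimes\eta\colon X_w\to X_v,
\end{equation}
each with the sign of the edge that it reverses. All other components of $h$
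are zero.

\begin{prop}
\label{prop_cancel}
The complex $X$ is homotopy equivalent to a complex in which the ends of the
chosen edges are deleted, the other vertices are kept, and the differential is
induced by $d-dhd$. If only $u\to v$ is chosen, a copy of $\br{P}\{2|v|+2\}$
remains at $v$. If only $v\to w$ is chosen, a copy of $\br{P}\{2|v|-2\}$
remains at $v$. The equivalence is graded [filtered] and respects the outer
differential and the actions of $A$.
\end{prop}

\begin{proof}
The map $h$ comes from cobordisms in $B$, and so it commutes with the outer
differential and the actions. It has degree $0$ because of the shifts
$\{2|\alpha|\}$. We have $h^2=0$ since $\eps\eta=0$. In each cohomological
degree, $h$ is non-zero on at most one vertex. Hence only the chosen edges
contribute to $hdh$, and~\eqref{eq_cyl} gives $hdh=h$.

Now apply Lemma~\ref{lem_h}. By Lemma~\ref{lem_exact}, the part of
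$\ker h/\im h$ at the ends of the chosen edges is zero if both edges are
chosen. Otherwise, it is $(\br{P}\otimes\ker\eps)\{2|v|\}$ or
$(\br{P}\otimes C/\im\eta)\{2|v|\}$, respectively.
\end{proof}

\subsection{Invariance under Reidemeister moves}

We write diagrams in $B$ as words. Let $I$ be the identity tangle, and let
$e_i$ be the cap and cup on strands $i$ and $i+1$, so that
$e_ie_i=e_i\sqcup O$ and $e_ie_je_i=e_i$ for $|i-j|=1$. Let $\sigma_i$ be the
unoriented crossing with $0$-smoothing $I$ and $1$-smoothing $e_i$, and let
$\sigma_i^{-1}$ be the opposite crossing. The orientation of the tangle affects
only the shifts in~\eqref{eq_complex}. What follows applies to all orientations
and to both colourings.

\subsubsection{Reidemeister move one}

Let $P$ be the straightened arc. The smoothing of a curl that follows the
orientation is $P\sqcup O$, and the other one is $P$.

For a positive curl, the only edge is a merge with $|v|=0$.
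Proposition~\ref{prop_cancel} leaves $\br{P}\{-2\}$ in cohomological degree
$0$, and the crossing contributes $\{2\}$ to~\eqref{eq_complex}. For a negative
curl, the only edge is a split with $|v|=1$. This leaves $\br{P}\{4\}$ in
cohomological degree $1$, and the crossing contributes $\{-4\}[-1]$. In both
cases the shifts cancel.

\subsubsection{Reidemeister move two}

After turning the disc, the move is $\sigma_1\sigma_1^{-1}\leftrightarrow I$.
The smoothings of the left hand side are
\[
  M_{00}=e_1,\qquad M_{10}=e_1\sqcup O,\qquad M_{11}=e_1,\qquad M_{01}=I.
\]
Cancel $00\to10\to11$. This leaves $\br{I}\{2\}$ in cohomological degree $1$.
The two crossings have opposite signs and contribute $\{-2\}[-1]$, so that the
shifts cancel again.

\subsubsection{Reidemeister move three}

This move does not change $n_\pm$. Turn the disc so that the strand of middle
height joins the two middle endpoints. The move is then
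$\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or its mirror
image. For $\{i,j\}=\{1,2\}$, the smoothings of $\sigma_i\sigma_j\sigma_i$ are
\[
\begin{array}{c|c|ccc|ccc|c}
  \alpha & 000 & 100 & 010 & 001 & 110 & 101 & 011 & 111\\ \hline
  M_\alpha & I & e_i & e_j & e_i & e_ie_j & e_i\sqcup O & e_je_i & e_i
\end{array}
\]
and the edges with negative sign are $100\to110$, $100\to101$, $010\to011$ and
$101\to111$.

Cancel $100\to101\to111$. The only edge leaving $101$ ends at $111$, and so
$dhd$ has just one component between the five remaining vertices:
\[
  X_{001}\xrightarrow{\ \mathrm{split}\ }X_{101}
  \xrightarrow{\ -\id\otimes\eps\ }X_{100}\xrightarrow{\ -s\ }X_{110}.
\]
By~\eqref{eq_cyl}, this composite is $s$. Therefore $X$ is homotopy equivalent
to
\begin{equation}
\label{eq_five}
  \br{I}
  \xrightarrow{\ \left(\begin{smallmatrix}s\\ s\end{smallmatrix}\right)\ }
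  \bigl(\br{e_i}\oplus\br{e_j}\bigr)\{2\}
  \xrightarrow{\ \left(\begin{smallmatrix}s&-s\\ -s&s\end{smallmatrix}\right)\ }
  \bigl(\br{e_je_i}\oplus\br{e_ie_j}\bigr)\{4\}.
\end{equation}
The lower left entry of the square matrix is $-dhd$, and all other entries are
edges of the cube. Exchanging $i$ and $j$ merely reorders the summands
in~\eqref{eq_five}. The two sides of the move thus reduce to the same complex.

The mirror image is a composite of moves already treated. With
$b=\sigma_1\sigma_2\sigma_1$ and $b'=\sigma_2\sigma_1\sigma_2$, it is
\[
  b^{-1}\;\leftrightarrow\;b^{-1}\,b'\,{b'}^{-1}\;\leftrightarrow\;
  b^{-1}\,b\,{b'}^{-1}\;\leftrightarrow\;{b'}^{-1}.
\]
This completes the proof of Theorem~\ref{thm_main}.\qed

\begin{rem}
If degrees are ignored, the same proof applies to a TQFT without grading or
filtration. It uses Bar-Natan's conditions only through~\eqref{eq_exact}. For
an Euler-graded [Euler-filtered] TQFT with $C\neq0$, this exactness is also
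necessary. Indeed, $\eps(1)=0$ for reasons of degree, and the Euler
characteristics of the unknot with and without a positive curl give
$(\dim C)^2-\dim C=\dim C$, so that $\dim C=2$; compare~\cite{Kh3}.
\end{rem}

\subsection{The spectral sequence}

Passing to associated graded spaces respects composition and tensor products.
An Euler-filtered TQFT $Z$ therefore gives an Euler-graded one, $\gr Z$.

\begin{cor}[{\cite[Theorem~3.42]{LP}}]
Let $Z$ be Euler-filtered and satisfy Bar-Natan's conditions. The spectral
sequence of $\tangle{T}_{\kappa,Z}$ has $E_0$-page $\tangle{T}_{\kappa,\gr Z}$,
and its pages $E_j$, $j\geq1$, are invariants of the tangle up to isomorphism.
\end{cor}

\begin{proof}
The first claim holds vertex by vertex and edge by edge. A filtered homotopy
equivalence induces a homotopy equivalence on $E_0$, hence an isomorphism on
$E_1$, and inductively on every later page.
\end{proof}

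\section{Composition of tangles}
\label{sec_comp}

In this section, we disregard gradings and filtrations. Let $T^\circ$ be
obtained from $T$ by cutting $m$ small gaps away from the crossings. Its
smoothings inherit orientations from those of $T$, and so
Section~\ref{sec_construct} defines a complex $\tangle{T^\circ}$. Since $Z$ is
monoidal, this is the tensor product over $k$ of the complexes of the pieces.
The $\ell$-th gap has a tail on one side and a head on the other. These give a
left action $\lambda_\ell$ and a right action $\rho_\ell$, both viewed as maps
$A\otimes\tangle{T^\circ}\to\tangle{T^\circ}$.

\begin{thm}
\label{thm_comp}
If $\imath$ maps $C$ isomorphically onto the centre of $A$, then
\[
  \tangle{T}\;\cong\;\tangle{T^\circ}\Big/
  \sum_{\ell=1}^m\im(\lambda_\ell-\rho_\ell)
\]
as complexes of bimodules.
\end{thm}

\begin{proof}
Consider the cobordism that closes one gap. It is supported near that gap, and
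so it commutes with all saddles and with the actions at all other endpoints.
By induction on $m$, it suffices to show that, at each vertex of the cube, it
induces an isomorphism from the cokernel of $\lambda_\ell-\rho_\ell$.

If the gap separates two arcs, the cobordism is $\mu_A$, which induces
$A\otimes_AA\cong A$. If it separates the two ends of one arc, the cobordism is
$\imath^\ast$. By~\eqref{eq_duality}, this is the transpose of $\imath$ for the
non-degenerate Frobenius pairings. It is therefore surjective, and its kernel
is the orthogonal complement of the centre of $A$. That complement is $[A,A]$,
because $\eps_A(z[a,b])=\eps_A([z,a]b)$. Hence $\imath^\ast$ induces
$A/[A,A]\cong C$.
\end{proof}

\begin{rem}
State sum TQFTs satisfy the hypothesis by definition. Cutting $T$ into arcs and
crossings, or into two tangles, gives the unfiltered statements of
\cite[Theorem~4.4 and Corollary~4.5]{LP}.

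The filtered refinement in \cite[Theorem~4.4]{LP} does not hold for the
quotient filtration. In \cite[Example~3.13]{LP}, the algebra $A$ is commutative
with a basis in degrees $\pm1$, whereas $C$ has a basis in degrees $\pm2$. For
a circle cut into $m$ arcs, the quotient is $A\{m-1\}$, which is not a shift of
$C$. Theorem~\ref{thm_main} is not affected by this.
\end{rem}

\end{document}
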